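\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\vdiv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-phase Stokes flow at critical regularity]{Two-phase Stokes flow by capillarity in the plane:\\ critical regularity and breakdown}
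\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two viscous fluids which fill the plane, are separated by a graph, and move under surface tension according to the quasistationary Stokes equations. For all positive viscosities we prove well-posedness in the critical space $H^{3/2}(\R)$, for data of any size and with possibly unbounded slope. The solution is global if the initial interface is small in the Zygmund class. In $H^s(\R)$ with $1<s<3/2$, well-posedness persists for interfaces whose Zygmund seminorm is small at short scales, whereas generic data admit no solution. We also construct smooth, compactly supported data with finite lifespan.
\end{abstract}

\maketitle

\section{Introduction}

An interface between two Stokes fluids that is driven only by surface tension has no intrinsic length scale: dilating space and time by the same factor maps solutions to solutions. For graphs, this singles out the Sobolev space $H^{3/2}(\R)$. Above this exponent the problem can be treated by layer potentials and abstract parabolic theory. At the exponent itself the slope need not be bounded, so that both the estimates for the potentials and the parabolicity degenerate. We treat this borderline case and show that it is the true threshold.

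Let $\G(t)$ be the graph of $f(t):\R\to\R$, and let $\Omega^+(t)$ and $\Omega^-(t)$ be the domains above and below it. The problem is to find $f$, a velocity $v$, and a pressure $p$ with $f(0)=f_0$ and
\begin{equation}\label{ST}
\left.\begin{array}{rcll}
\mu^\pm\Delta v-\nabla p&=&0&\text{in }\Omega^\pm(t),\\
\vdiv v&=&0&\text{in }\Omega^\pm(t),\\
{}[v]&=&0&\text{on }\G(t),\\
{}[2\mu Dv-pI]\nu&=&-\sigma\kappa\nu&\text{on }\G(t),\\
(v,p)&\to&0&\text{at infinity},\\
\p_tf&=&(-f',1)\cdot v&\text{on }\G(t).
\end{array}\right\}
\end{equation}
The viscosities $\mu^\pm$ and the surface tension $\sigma$ are positive constants, and $\mu=\mu^\pm$ in $\Omega^\pm$. Further, $Dv$ is the symmetric gradient, $\nu$ the upward unit normal, $\kappa$ the curvature, and $[\,\cdot\,]$ the trace from above minus the trace from below.

The potential theoretic approach to \eqref{ST} goes back to Badea and Duchon \cite{BD}. Matioc and Prokert proved well-posedness and parabolic smoothing in $H^s(\R)$ for $s\in(3/2,2)$, first for equal viscosities \cite{MP21} and then in general \cite[Theorem 1.1]{MP22}. They also showed that solutions persist while this norm is bounded. The same range of exponents has since been reached for the one-phase problem \cite{MP23} and for periodic interfaces \cite{BM}. To our knowledge, the case $s=3/2$ has remained open, as has the question whether a solution to \eqref{ST} can have a finite lifespan.

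Critical results are available for related problems. Alazard and Nguyen \cite{AN} solved the Muskat problem with equal viscosities in $H^{3/2}(\R)$. For the Peskin problem see \cite{CN} and, with a viscosity contrast and near circles, \cite{GMS}. Chen, Hu, and Nguyen treat the Muskat problem with surface tension for Lipschitz data under a smallness condition in $\dot B^1_{\infty,\infty}$ \cite{CHN1}, and in a logarithmically subcritical class when the viscosities differ \cite{CHN2}. Loss of the graph property is known for the Muskat problem \cite{CCFGL} and for gravity driven Stokes flow without surface tension \cite{GGHSY}.

By a {\em solution in $H^s$} we mean a function $f\in{\rm C}([0,T),H^s(\R))$ which belongs to ${\rm C}^\infty((0,T),H^k(\R))$ for all $k$ and solves \eqref{ST} for $t>0$. By \cite{MP22}, smoothness is automatic if $f$ solves \eqref{ST} for $t>0$ in some subcritical space. With $I(x,h):=(x-h,x+h)$ we set
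\[
Z_f(x,h):=\frac1h\min_{l\text{ affine}}\|f-l\|_{L_\infty(I(x,h))},\qquad [f]_R:=\sup_{x\in\R,\ 0<h\le R}Z_f(x,h).
\]
Then $[f]_\infty$ is equivalent to the seminorm of the Zygmund class $\dot B^1_{\infty,\infty}$. The energy is the excess length $E(f):=\int_\R(\sqrt{1+f'^2}-1)\,dx$.

\begin{thm}\label{MT1}
Let $s\in(1,3/2]$. There are positive constants $\e_0<\e_1$ and $C$, depending only on $s$, $\mu^\pm$, and $\sigma$, such that the following holds for each $f_0\in H^s(\R)$ with
\begin{equation}\label{H0}
[f_0]_R\le\e_0\qquad\text{for some }R>0.
\end{equation}
\begin{itemize}
\item[(i)] {\em (Well-posedness)} There is a unique maximal solution $f:[0,T_+(f_0))\to H^s(\R)$ with
\begin{equation}\label{H1}
\sup_{0\le t\le r}[f(t)]_r\le\e_1\qquad\text{for some }r>0.
\end{equation}
If $f_{0,n}\to f_0$ in $H^s(\R)$ and $[f_{0,n}]_R\le\e_0$, then $\liminf T_+(f_{0,n})\ge T_+(f_0)$, and the solutions converge to $f$ in ${\rm C}([0,T],H^s(\R))$ for each $T<T_+(f_0)$.
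\item[(ii)] {\em (Continuation)} The lifespan $T_+$ is bounded from below in terms of $R$ and an upper bound for $E(f_0)$. If $T_+<\infty$, then $\liminf_{t\to T_+}[f(t)]_r\ge\e_0$ for every $r>0$.
\item[(iii)] {\em (Global existence)} If $[f_0]_\infty\le\e_0$, then $T_+=\infty$ and, for all $t>0$,
\[
[f(t)]_\infty+t\|\kappa(t)\|_\infty\le C[f_0]_\infty,\qquad \|f(t)\|_{\dot H^s}\le C\|f_0\|_{\dot H^s}.
\]
\end{itemize}
For $s=3/2$ the conditions \eqref{H0} and \eqref{H1} hold automatically, and \eqref{ST} generates a continuous semiflow on all of $H^{3/2}(\R)$.
\end{thm}

The last assertion holds because $[f]_\infty\le C\|f\|_{\dot H^{3/2}}$, so that $[f]_R\to0$ as $R\to0$, uniformly on compact subsets of $H^{3/2}(\R)$. For $s<3/2$ the theorem covers, for instance, corners with a small jump of the slope. Our second result shows that neither \eqref{H0} nor the smallness in (iii) can be omitted.

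\begin{thm}\label{MT2}
Let $\mu^\pm,\sigma>0$ be arbitrary.
\begin{itemize}
\item[(i)] {\em (Finite lifespan)} There is $f_0\in{\rm C}_c^\infty(\R)$ with $T_+(f_0)<\infty$.
\item[(ii)] {\em (Ill-posedness)} Let $s\in[1,3/2)$. The set of $f_0\in H^s(\R)$ for which \eqref{ST} has a solution in $H^s$ on some time interval is meagre in $H^s(\R)$.
\end{itemize}
\end{thm}

\begin{rem}
Together with \cite{MP21,MP22}, these theorems show that for $s\in[1,2)$ the problem is well-posed in $H^s(\R)$ if and only if $s\ge3/2$. At $s=3/2$ we obtain continuous dependence on the data, not the smooth dependence known for $s>3/2$. Theorem \ref{MT2} concerns graphs and is proved by forcing an overhang. Whether the interface can always be continued as a smooth embedded curve is not decided here.
\end{rem}

\subsection{Outline}
Section \ref{S2} collects facts on smooth solutions and on the transmission problem, and introduces envelopes. These are a version, localized in space, of Tao's frequency envelopes \cite{Tao}. In Section \ref{S3} we estimate the velocity at the parabolic scale. The key point is that a graph of slope $m$ is flatter than $Z_f$ indicates by a factor $1+m^2$, which compensates for the degeneracy. The compactness arguments there follow the pattern of \cite{AL,Si}. In Section \ref{S4} we show that envelopes are propagated along particle paths. Section \ref{S5} contains the proof of Theorem \ref{MT1}. Uniqueness comes from estimating the length of a curve of solutions in the metric of viscous dissipation, an idea taken from \cite{OW}. Theorem \ref{MT2} is proved in Section \ref{S6} by means of a relative energy of the type used in \cite{FH}.

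\subsection{Notation}
We write $\jp y:=(1+|y|^2)^{1/2}$, $\omega:=\jp{f'}$, $\Xi(x):=(x,f(x))$, and $V:=v\circ\Xi$. The unit tangent is $\tau:=(1,f')/\omega$, and $\chi$ is the indicator function of $\Omega^-$. Points of the plane are denoted by $z=(z_1,z_2)$. Further, $H^\infty:=\bigcap_kH^k(\R)$, $\Lambda:=(-\p_x^2)^{1/2}$, $\gamma:=1/8$, and $c_\mu:=\sigma/(2(\mu^++\mu^-))$. Unless indicated otherwise, constants $C$ depend only on $s$, $\mu^\pm$, and $\sigma$.

\section{Preliminaries}\label{S2}

\subsection{Smooth solutions}
We use the following facts from \cite[Theorem 1.1 and Section 5]{MP22}; for $\mu^+=\mu^-$ see \cite{MP21}. Problem \eqref{ST} is equivalent to
\[
\p_tf=\Phi(f):=(-f',1)\cdot V,
\]
and $f\mapsto V$ is smooth from $H^{7/4}$ to $H^{3/4}$. This equation generates a semiflow on $H^{7/4}$ which is smooth for $t>0$. Solutions lie in ${\rm C}^\infty((0,T_+),H^k)$ for all $k$, and they are unbounded in $H^{7/4}$ if $T_+<\infty$. They are constructed by \cite[Theorem 8.1.1]{Lu}, which also gives locally Lipschitz dependence on the data in ${\rm C}([0,T],H^{7/4})$ for small $T$. Applying these facts to translates of the data, we obtain:
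\begin{itemize}
\item[(S1)] If $f_0\in H^\infty$, then $f$ is bounded in $H^{11/4}$ and $V$ in $H^{7/4}$ on compact subsets of $[0,T_+)$. In particular, $f\in{\rm C}([0,T_+),{\rm C}^{2+\gamma}(\R))$.
\item[(S2)] Let $f_0,w\in H^\infty$, and suppose that the solutions $f^\lambda$ with data $f_0+\lambda w$, $\lambda\in[0,1]$, exist on $[0,T]$. Then $(t,\lambda)\mapsto f^\lambda(t)\in H^k$ is smooth for $t>0$ and all $k$. Moreover, $\p_\lambda f^\lambda(t)\to w$ in $H^1$ as $t\to0$, uniformly in $\lambda$.
\end{itemize}
For the last assertion, note that $\p_\lambda f^\lambda$ is bounded in $H^{7/4}$ and, by the equation, is $w+O(t)$ in $H^{3/4}$.

\subsection{The transmission problem}
For a fixed interface we consider
\begin{equation}\label{TP}
\int(2\mu Du-qI):\nabla\varphi\,dz=\mathcal F(\varphi)\quad\text{for }\varphi\in{\rm C}^\infty_c(\R^2)^2,\qquad\vdiv u=g.
\end{equation}
If $\mathcal F$ is a bounded functional on $\dot H^1(\R^2)^2$ and $g\in L_2$, there is a solution with $(\nabla u,q)\in L_2$, unique up to a constant in $u$. We call it the {\em energy solution}. Its norm is bounded in terms of the data and $\mu^\pm$ alone. A solution is {\em homogeneous} in an open set if $\mathcal F$ and $g$ vanish there.

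Subtracting a null Lagrangian makes the coefficients in \eqref{TP} strongly elliptic, so three standard estimates apply.
\begin{itemize}
\item {\em Caccioppoli} \cite{GM}. If $u$ is homogeneous in $B(z,2r)$, then $\|(\nabla u,q-\bar q)\|_{L_2(B(z,r))}\le Cr^{-1}\|u\|_{L_2(B(z,2r))}$, where $\bar q$ is the mean of $q$ over $B(z,r)$.
\item {\em Meyers} \cite{GM}. If $g=0$ and $\mathcal F=\vdiv\Psi$ with $\Psi$ bounded, then $\nabla u$ is locally bounded in $L_{2+\iota}$ in terms of $\|\nabla u\|_2+\|\Psi\|_\infty$. Here $\iota>0$ and the bound do not depend on the interface.
\item {\em Schauder} \cite{CDX}. Suppose that $\G\cap B(z,2)$ is empty or lies, after a rotation, on a graph of bounded ${\rm C}^{2+\gamma}$-norm, and let $\mathcal F=\vdiv\Psi$. Then the piecewise ${\rm C}^\gamma$-norm of $(\nabla u,q)$ in $B(z,1/2)$ is bounded by the $L_2$-norm of $(\nabla u,q)$ and the piecewise ${\rm C}^\gamma$-norm of $(\Psi,g)$ in $B(z,1)$. Forces on $\G$ with a ${\rm C}^\gamma$-density are of this form.
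\end{itemize}

We call a ball $B$ {\em $\e$-flat} if $\Omega^-$ differs in $B$ from some half-plane by a set of measure at most $\e|B|$.

\begin{lemma}\label{Ldec}
For each $\delta\in(0,1)$ there are $\e$ and $C$ with the following property. Let $(u,q)$ be homogeneous in $B(z,r)$, $r\ge1$. Suppose that the balls $B(z,r')$, $1\le r'\le r$, are $\e$-flat, except possibly for $r'$ in an interval $[r_1,\Theta r_1]$. Then
\[
\|(\nabla u,q)\|_{L_2(B(z,1))}\le C\Theta r^{\delta-1}\|(\nabla u,q)\|_{L_2(B(z,r))}.
\]
\end{lemma}
\begin{proof}
We claim that, for each $\vartheta<1/2$ and sufficiently small $\e$, shrinking an $\e$-flat ball by the factor $\vartheta$ reduces the norm by the factor $C_1\vartheta$, with $C_1$ independent of $\vartheta$. For a half-plane this follows from the Schauder estimate. If the claim failed, there would be normalized solutions $(u_n,q_n)$ in the unit ball converging weakly to a solution $(u,q)$ for a half-plane, with viscosities converging in measure. Testing with $\zeta^2(u_n-u)$, where $\zeta$ is a cutoff, shows that $\nabla u_n$ converges strongly in $L_{2,\rm loc}$. By the equation, so does $q_n$, which is a contradiction.

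Now fix $\vartheta$ with $C_1\vartheta\le\vartheta^{1-\delta}$ and iterate. The exceptional radii cost a factor of at most $C\Theta$ in total.
\end{proof}

For the graph of a bounded function all large balls are $\e$-flat. Lemma \ref{Ldec} and Caccioppoli's inequality then give a {\em Liouville theorem}: a homogeneous solution in $\R^2$ with $\|u\|_{L_2(B(0,r))}=O(r^{1+\beta})$ for some $\beta<1$ is constant.

In particular, for $f\in H^\infty$ the pair $(v,p)$ in \eqref{ST} is the energy solution for $g=0$ and
\begin{equation}\label{force}
\mathcal F(\varphi)=\sigma\int_\G\varphi\cdot d\tau=-\sigma\int_\G(\tau-e_1)\cdot d\varphi.
\end{equation}
Testing with $v$ yields
\begin{equation}\label{energy}
\sigma\frac d{dt}E(f)=-\int2\mu|Dv|^2\,dz\le-C^{-1}\|\nabla v\|_2^2.
\end{equation}

\begin{lemma}\label{LV}
Let $f\in H^\infty$ and $L:=1+\|f'\|_\infty$. Then $\|V\|_2\le CL^2\|f'\|_2(1+\|f'\|_{\dot H^{1/2}})$. Moreover, $f\mapsto V$ is continuous from $H^2(\R)$, equipped with the norm $\|f\|_{W^1_\infty}+\|f'\|_2$, to $L_2$.
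\end{lemma}
\begin{proof}
By \cite[Section 5]{MP22},
\[
(\mu^++\mu^-)V+2(\mu^+-\mu^-)\mathbb D(f)[V]=2\mathcal G(f),
\]
where $\mathbb D(f)$ is the double layer operator and $\mathcal G(f)$ the trace of the single layer potential. The operators involved depend continuously on $f\in W^1_\infty$ in $\mathcal L(L_2)$, and the one on the left is invertible \cite[Lemma 3.1 and Theorem 3.3]{MP22}. This gives the continuity.

Put $\Delta:=(f(x)-f(y))/(x-y)$. The components of $\mathcal G(f)$ are finite sums of terms ${\rm PV}\!\int k(\Delta)g(y)(x-y)^{-1}dy$ with $k$ bounded and Lipschitz and $|g|\le C|f'|$. Replacing $k(\Delta)$ by $k(f'(x))$ gives a bounded multiple of the Hilbert transform of $g$. Since $\iint|\Delta-f'(x)|^2|x-y|^{-2}=C\|f'\|_{\dot H^{1/2}}^2$, the error has $L_2$-norm at most $C\|g\|_2\|f'\|_{\dot H^{1/2}}$.

The kernel of $\mathbb D(f)$ is the $y$-derivative of a smooth function of $\arctan\Delta$, so it has integral zero. It is bounded by $C|f'(y)-\Delta|/|x-y|$. The inequalities of Cauchy--Schwarz and Hardy therefore give $\|\mathbb D(f)[V]\|_2\le C\|f'\|_2\|V\|_{\dot H^{1/2}}$. Finally, the trace theorem and \eqref{force} yield $\|V\|_{\dot H^{1/2}}\le CL\|\nabla v\|_2\le CL^2\|f'\|_{\dot H^{1/2}}$.
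\end{proof}

\subsection{Envelopes}
Let $m_f(x,h)$ be the mean of $f'$ over $I(x,h)$. If $I(x',h')\subset I(x,h)$, then
\begin{equation}\label{chain}
Z_f(x',h')+|m_f(x',h')-m_f(x,h)|\le3(h/h')Z_f(x,h).
\end{equation}
From $|f'|\le\sqrt{2(\omega-1)}+\omega-1$ we get
\begin{equation}\label{ZE}
Z_f(x,h)+|m_f(x,h)|\le C\big(\sqrt{E(f)/h}+E(f)/h\big).
\end{equation}
For a function $\rho$ of $P=(x,h)\in\R\times(0,\infty)$ put $\|\rho\|_s^2:=\iint\rho^2h^{1-2s}\,dx\,dh$. For $1/2<s<2$ it is classical that
\begin{equation}\label{Dor}
C^{-1}\|f\|_{\dot H^s}\le\|Z_f\|_s\le C\|f\|_{\dot H^s},
\end{equation}
cf.\ \cite{Do}. The first inequality follows by considering second differences. The second follows from $\int(hZ_u)^2dx\le C\min\{(\lambda h)^4,\lambda h\}\|u\|_2^2$, valid for $u$ with frequencies of size $\lambda$.

We now fix $s\in(1,3/2]$ and exponents
\begin{equation}\label{exps}
b>s-1,\qquad c>3/2-s,\qquad b+c<\beta<1-c.
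\end{equation}
This is possible because $s>1$. Below, $\beta'$ stands for numbers of the form $b+c+C\delta$, with an absolute constant $C$ that may grow from line to line. We fix $\delta>0$ so small that all these numbers are less than $\beta$ and that $\alpha:=1-\beta-c-\delta>0$. For $P=(x,h)$ and $P'=(x',h')$ let
\[
k(P,P'):=(\ell/h)^b(\ell/h')^c,\qquad \ell:=h+h'+|x-x'|.
\]
An {\em envelope} is a function $\rho\ge0$ with $\rho(P')\le k(P,P')\rho(P)$ for all $P$ and $P'$. A function $\rho$ is {\em $(\e,\Theta)$-small} if $\rho\le\Theta$ everywhere and $\rho\le\e$ for $h\notin[1,\Theta]$.

\begin{lemma}\label{Lenv}
For $f\in H^s(\R)$ with $[f]_\infty<\infty$, the function $\rho_f(P):=2\sup_{P'}Z_f(P')/k(P,P')$ is an envelope, and
\[
Z_f\le\rho_f\le2[f]_\infty,\qquad|\rho_f-\rho_g|\le\rho_{f-g},\qquad\|\rho_f\|_s\le C\|f\|_{\dot H^s}.
\]
If $[f]_R\le\e$ and $E(f)\le E_0$, then $\rho_f$ is $(2\e,\Theta)$-small after a dilation. The dilation and $\Theta$ depend only on $\e$, $R$, and $E_0$.
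\end{lemma}
\begin{proof}
We have $\ell(P,P'')\le\ell(P,P')\ell(P',P'')/h'$, hence $k(P,P'')\le k(P,P')k(P',P'')$. As $k\ge1$ and $k(P,P)\le2$, the envelope property and the pointwise bounds follow. By \eqref{chain},
\[
\rho_f(P)^2\le C\iint Z_f(P')^2k(P,P')^{-2}h'^{-2}\,dx'\,dh'.
\]
By \eqref{exps} we have $\iint k(P,P')^{-2}h^{1-2s}\,dx\,dh\le Ch'^{3-2s}$, so \eqref{Dor} gives the norm estimate. The last claim follows from \eqref{ZE} and $1/k\le\min\{1,(h/h')^b,(h'/h)^c\}$.
\end{proof}

\section{The fixed-time problem at the parabolic scale}\label{S3}

In this section $f\in H^\infty$ and $t>0$ are fixed. An arc of length $t$ at $\Xi(x)$ has horizontal extent about $h(x):=t/\omega(x)$. We set
\[
G_x(y):=f'(x+h(x)y)-f'(x),\qquad N(x):=\|G_x'\|_{{\rm C}^\gamma(-1,1)}.
\]
We say that $(f,t)$ is {\em controlled} by a function $\rho$ on $\{(x,h):h\ge h(x)\}$ if, on this set,
\[
\rho(P')\le2k(P,P')\rho(P),\qquad Z_f\le\rho,\qquad N(x)\le\rho_x:=\rho(x,h(x)).
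\]
Differentiating the kinematic condition gives
\begin{equation}\label{slope}
\p_tf'+V_1f''=(-f',1)\cdot V'=-\frac{c_\mu}\omega\Lambda f'+\cE,
\end{equation}
where the second equality defines $\cE$. The constants in the next result do not depend on the slope.

\begin{prop}\label{Pfix}
There are $\e_2>0$ and, for each $\Theta\ge1$, a time $T(\Theta)\in(0,1/16]$ with the following property. If $t\le T(\Theta)$ and $(f,t)$ is controlled by an $(\e_2,\Theta)$-small function $\rho$, then for all $x,y\in\R$
\begin{gather}
|G_x(y)|\le\jp y^\delta,\qquad\|G_x\|_{{\rm C}^{1+\gamma}(y-1,y+1)}\le C\rho_x\jp y^\beta,\label{F1}\\
|V(x+h(x)y)-V(x)|\le C\omega(x)^{-2}\rho_x\min\{|y|,|y|^\beta\},\label{F2}\\
\|\nabla v\|_\infty+\|p\|_\infty\le Ct^{-1}\sup_x\rho_x.\label{F3}
\end{gather}
Moreover, for each $\eta>0$ there is $\e(\eta)>0$ such that $\rho_x\le\e(\eta)$ implies
\begin{equation}\label{F4}
\|t\,\cE(x+h(x)\,\cdot)\|_{{\rm C}^\gamma(-1,1)}\le\eta\rho_x.
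\end{equation}
\end{prop}
\begin{proof}
We repeatedly use $\jp{m+q}\le(1+|q|)\jp m$.

\step{Step 1: The slope.} Let $h=h(x)$, $x'=x+hy$, $h'=h(x')$, and $H=|x-x'|+h+h'$. We have $|f'(x)-m_f(x,h)|\le\rho_x$, and likewise at $x'$. By \eqref{chain},
\[
|G_x(y)|\le C\sum_P\rho(P),
\]
where $P$ runs through the pairs $(x,2^jh)$ and $(x',2^jh')$, $j\ge0$, with second component at most $4H$. The ratios $h/h'$ and $h'/h$ are at most $1+|G_x(y)|$, so there are at most $C\log(2+|y|+|G_x(y)|)$ terms. Scales in $[1,\Theta]$ contribute at most $C(\Theta)$, and they occur only if $|y|\ge1/(8t)$. Thus
\[
|G_x(y)|\le C\e_2\log(2+|y|+|G_x(y)|)+C(\Theta)\mathbf 1_{\{|y|\ge1/(8t)\}}.
\]
For small $\e_2$ and $T(\Theta)$ this gives $|G_x(y)|\le\jp y^\delta$.

Consequently, each term of the sum, and in particular $\rho_{x'}$, is at most $C\rho_x\jp y^{\beta'}$. Using $N(x')\le\rho_{x'}$ we obtain the second estimate in \eqref{F1}, with $\beta'$ in place of $\beta$.

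\step{Step 2: Flatness.} Let $H\ge h(x)$, $m=m_f(x,H)$, and $F(y)=(f(x+Hy)-f(x))/H-my$. Summing \eqref{chain} over dyadic scales gives $|F(y)|\le C\rho(x,H)\jp y^2$. The point
\[
\Xi(x)+H\big(y_1(1,m)+y_2(-m,1)\big)
\]
lies in $\Omega^+$ if and only if $\jp m^2y_2>F(y_1-my_2)$. For $y_1^2+y_2^2\le1$ we have $|y_1-my_2|\le\jp m$. Hence $B(\Xi(x),H\jp m)$ is $C\rho(x,H)$-flat.

As $H$ varies, the radius $H\jp{m_f(x,H)}$ takes every value in $[2t,\infty)$. The scales $H\in[1,\Theta]$ produce radii in an interval $[r_1,C(\Theta)r_1]$ with $r_1\ge1$. A ball $B(z,r)$ that meets $\G$ is contained in $B(z_0,2r)$, where $z_0\in\G$ is nearest to $z$.

From now on we dilate the plane by $1/t$. This preserves the values of $v$ and multiplies $\nabla v$ and $p$ by $t$. Lemma \ref{Ldec}, with $\delta/2$ in place of $\delta$, shows that homogeneous solutions in $B(z,r)$, $r\ge1$, satisfy
\begin{equation}\label{dec}
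\|(\nabla u,q)\|_{L_2(B(z,1))}\le Cr^{\delta-1}\|(\nabla u,q)\|_{L_2(B(z,r))}.
\end{equation}
Indeed, the loss $C(\Theta)$ occurs only for $r\ge1/(2t)$, and there it is absorbed by $r^{\delta/2}$ if $T(\Theta)$ is small.

\step{Step 3: The velocity.} Fix $x$ and move $\Xi(x)$ to the origin. Write $m=f'(x)$, $\omega_0=\omega(x)$, $G=G_x$, and $F(y)=\int_0^yG$. The dilated interface is parametrized by
\[
Y(y)=\omega_0^{-1}(y,my+F(y)).
\]
By \eqref{F1}, $Y$ is bi-Lipschitz on $[-r,r]$ with constant $2\jp r^\delta$. Therefore $\G\cap B(0,4)$ lies on a rotated graph of small ${\rm C}^{2+\gamma}$-norm. Since $x$ is arbitrary, the Schauder estimate holds uniformly on all unit balls.

Let $(\zeta_j)$ be a partition of unity on $\G$, uniformly smooth in arclength, with supports of length at most $1$ and uniformly spaced centers $z^j=Y(y_j)$. Let $(u_j,q_j)$ be the energy solution for the force $\sigma\,d(\zeta_j(\tau-\tau(0)))$. This force has total mass zero. Since
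\[
|\arctan(m+G)-\arctan m|\le\omega_0^{-2}|G|(1+|G|)^2,
\]
Step 1 shows that its density has ${\rm C}^\gamma$-norm at most
\[
M_j:=C\omega_0^{-2}\rho_x\jp{y_j}^{\beta'}.
\]
We claim that
\begin{equation}\label{kernel}
|\nabla u_j(z)|+|q_j(z)|\le CM_j\jp{z-z^j}^{2\delta-2}.
\end{equation}
For $d:=|z-z^j|\le4$ this follows from the energy and Schauder estimates. For $d>4$, let $u$ be an energy solution with data $(\Psi,g)$ of unit $L_2$-norm supported in $B(z,d/2)$. By the symmetry of \eqref{TP}, the pairing of $(\nabla u_j,q_j)$ with these data equals, up to signs, the $j$th force applied to $u$. By the trace theorem and \eqref{dec}, this is at most
\[
CM_j\|\nabla u\|_{L_2(B(z^j,1))}\le CM_jd^{\delta-1}.
\]
Thus $\|(\nabla u_j,q_j)\|_{L_2(B(z,d/2))}\le CM_jd^{\delta-1}$. A second application of \eqref{dec} and the Schauder estimate give \eqref{kernel}.

By \eqref{kernel} we may normalize $u_j$ so that $|u_j(z)|\le CM_j\jp{z-z^j}^{2\delta-1}$. Put $u:=\sum_j(u_j-u_j(0))$ and $q:=\sum_jq_j$. At most $C\jp y^\delta$ of the $y_j$ lie in $(y-1,y+1)$. Hence
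\begin{equation}\label{grad}
|\nabla u(z)|+|q(z)|\le C\sum_jM_j\jp{z^j}^{2\delta-2}\le C\omega_0^{-2}\rho_x
\end{equation}
whenever the origin is a point of $\G$ nearest to $z$. The same bound holds on $B(0,r)$ with a constant depending on $r$. For $|z|=r\ge1$ we have
\begin{align*}
|u(z)|&\le C\sum_{|z^j|\le2r}M_j\big(\jp{z-z^j}^{2\delta-1}+\jp{z^j}^{2\delta-1}\big)+C\sum_{|z^j|>2r}M_j\,r|z^j|^{2\delta-2}\\
&\le C\omega_0^{-2}\rho_xr^{\beta'}.
\end{align*}
Here we used that a ball of radius $r'\ge1$ contains at most $Cr^{C\delta}r'$ of the points $z^j$ with $|z^j|\le2r$.

The forces sum to $\sigma\,d\tau$, so the Liouville theorem gives $u=v-v(0)$ and $q=p+{\rm const}$. Both pressures tend to zero as $z_2\to\infty$, so $q=p$. Now \eqref{F2} follows, and so does \eqref{F3} upon varying $x$.

\step{Step 4: The residual.} Suppose that \eqref{F4} fails along a sequence with $\rho_x\to0$; we suppress the index. Rotate so that $\tau(0)=e_1$. Then $Y(y)=(y+m\omega_0^{-2}F,\,\omega_0^{-2}F)$, and the maps $S(y_1,y_2):=Y(y_1)+y_2e_2$ tend to the identity in ${\rm C}^{2+\gamma}_{\rm loc}$. Put
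\[
(U,Q):=\omega_0^2\rho_x^{-1}(v-v(0),p)\circ S.
\]
By Step 3 and the Schauder estimate, $(\nabla U,Q)$ is locally bounded in the piecewise ${\rm C}^\gamma$-norm. Moreover,
\[
\omega_0^2\rho_x^{-1}\p_y(\tau\circ Y)=\rho_x^{-1}G'e_2+o(1)\qquad\text{in }{\rm C}^\gamma_{\rm loc}.
\]
Therefore $(U,Q)$ solves \eqref{TP} for the flat interface with force density $\sigma\rho_x^{-1}G'e_2$, up to data $(\Psi,g)$ that tend to zero locally in the piecewise ${\rm C}^\gamma$-norm.

Let $(\bar U,\bar Q)$ be the exact solution of this flat problem, obtained as in Step 3 by summing the energy solutions for the densities $\sigma\rho_x^{-1}(\zeta_jG)'e_2$. It obeys the same bounds. A Fourier transform shows that a density $\phi e_2$ produces the velocity $\sigma^{-1}c_\mu(\Lambda^{-1}\phi)e_2$ on the axis. Hence $\p_1\bar U=-c_\mu\rho_x^{-1}(\Lambda G)e_2$ there.

Any limit of $U-\bar U$ is homogeneous, grows at most like $|z|^\beta$, and vanishes at the origin. By the Liouville theorem it is zero, with constant pressure. The Schauder estimate now gives $\p_1(U-\bar U)\to0$ in ${\rm C}^\gamma(-1,1)$ on the axis.

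In the original coordinates, $(-f',1)=\omega_0\nu(0)-Ge_1$ and $t/h(x)=\omega_0$. Therefore
\[
t\,\cE=\rho_x\big(\nu(0)-\omega_0^{-1}Ge_1\big)\cdot\p_1U+c_\mu\frac{\omega_0}{\jp{m+G}}\Lambda G=o(\rho_x)\qquad\text{in }{\rm C}^\gamma(-1,1).
\]
This is a contradiction.
\end{proof}

\section{Propagation of envelopes}\label{S4}

Let $f$ be a solution with $f_0\in H^\infty$. By (S1), the particle paths $\dot x=V_1(t,x)$ define homeomorphisms of $\R$. Let $a_t(x)$ be the initial position of the path through $(t,x)$. We write $h_t(x)=t/\omega(t,x)$ and $N_t(x)$ for the quantities of Section \ref{S3} associated with $(f(t),t)$.

\begin{thm}\label{Tenv}
There are constants $\e_3>0$ and $C_0\ge1$ and, for each $\Theta$, a time $T_1(\Theta)>0$ with the following property. Let $\rho\ge Z_{f_0}$ be an $(\e_3,\Theta)$-small envelope, and let $0<t<\min\{T_+,T_1(\Theta)\}$. Then the hypotheses of Proposition \ref{Pfix} hold for $(f(t),t)$ and the function $(x,h)\mapsto C_0\rho(a_t(x),h)$. Moreover,
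\begin{equation}\label{labels}
\frac12\le\frac{|a_t(x)-a_t(x')|+h_t(x)}{|x-x'|+h_t(x)}\le2\qquad\text{for all }x,x'\in\R.
\end{equation}
\end{thm}
\begin{proof}
After adding a small constant to $\rho$, we may assume that $\inf\rho>0$ and that $\rho$ is $(2\e_3,2\Theta)$-small. Let $M(t)\ge1$ be the least number $M\ge1$ such that
\begin{equation}\label{boot}
Z_{f(t')}(x,h)\le M\rho(a_{t'}(x),h),\qquad N_{t'}(x)\le M\rho(a_{t'}(x),h_{t'}(x))
\end{equation}
for all $0<t'\le t$, $x\in\R$, and $h\ge h_{t'}(x)$. By (S1) and the envelope property, $M(0+)=1$, and $M(t)$ can jump at most by a fixed factor $C_1$.

It therefore suffices to find $C_0$ and $\e\in(0,\e_2]$ such that $M:=M(t)\le C_0$ whenever $M\rho$ is $(\e,\Theta')$-small and $t\le T(\Theta')$. We then take $\e_3=\e/(2C_0C_1)$ and $T_1(\Theta)=T(2C_0C_1\Theta)$.

Fix a path $x(t)$ with $x(0)=a$. Abbreviate $h_t=h_t(x(t))$, $\omega_t=\omega(t,x(t))$, and $\rho_t=\rho(a,h_t)$.

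\step{Step 1: Particle paths.} The function $M\sup_x\rho(x,h)$ is an envelope which controls the solution up to time $t$. Proposition \ref{Pfix} applies to it. By \eqref{slope} and \eqref{F2}, the slope along the path changes at rate at most $C\e/t$. Hence, for small $\e$,
\begin{equation}\label{ht}
\frac12\le\frac{d\log h_t}{d\log t}\le\frac32.
\end{equation}
Let $d(t)>0$ be the distance to a second path. By \eqref{F2} and $\omega_t^{-2}\le h_t/t$, we have $|\dot d|\le C\e d^\beta h_t^{1-\beta}/t$. Integrating with the help of \eqref{ht} gives $|d(t)^{1-\beta}-d(t')^{1-\beta}|\le C\e h_t^{1-\beta}$, and so
\begin{equation}\label{dist}
\tfrac12(d(t)+h_t)\le d(t')+h_t\le2(d(t)+h_t),\qquad0\le t'\le t.
\end{equation}
This proves \eqref{labels}. In view of \eqref{labels} and \eqref{boot}, the solution is also controlled by $M\rho(a_t(x),h)$. From now on we use Proposition \ref{Pfix} with this function.

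\step{Step 2: Large scales.} We show that
\begin{equation}\label{large}
Z_{f(t)}(x(t),h)\le C\big(1+M(h_t/h)^\alpha\big)\rho(a,h),\qquad h\ge h_t.
\end{equation}
Let $x^*$ be the path with $x^*(t)=x(t)+4h$, and let $x'$ be any path with $|x'(t)-x(t)|\le h$. By \eqref{dist}, we have $h\le x^*-x\le9h$ and $|x'-x|\le3h$ on $[0,t]$. For $t'\in[0,t]$ define
\[
q:=\frac{f(t',x^*)-f(t',x)}{x^*-x},\qquad\phi:=f(t',x')-f(t',x)-q\,(x'-x).
\]
The points of the interface move with velocity $V$, so
\[
\dot\phi=(-q,1)\cdot\Big(V(x')-V(x)-\frac{x'-x}{x^*-x}\big(V(x^*)-V(x)\big)\Big).
\]
By \eqref{F1}, $\jp q\le C\omega_{t'}(h/h_{t'})^\delta$. Also $\rho_{t'}\le C(h/h_{t'})^c\rho(a,h)$. Thus \eqref{F2} and $\omega_{t'}^{-1}=h_{t'}/t'$ give
\[
|\dot\phi(t')|\le CM\rho(a,h)\,\frac h{t'}\Big(\frac{h_{t'}}h\Big)^\alpha.
\]
Since $|\phi(0)|\le ChZ_{f_0}(a,9h)\le Ch\rho(a,h)$, integration using \eqref{ht} yields \eqref{large}.

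\step{Step 3: The parabolic scale.} We show that for each $\eta'>0$ and sufficiently small $\e$
\begin{equation}\label{small}
N_t(x(t))\le C(1+\eta'M)\rho_t,
\end{equation}
with $C$ independent of $\eta'$. Let $\vartheta\in(0,1/2)$ and $K\ge2$. For $\theta\in[\vartheta,1]$ put
\[
G(\theta,y):=f'(\theta t,x(\theta t)+h_ty)-f'(t,x(t)).
\]
By \eqref{ht}, $h_{\theta t}$ and $\rho_{\theta t}$ are comparable to $h_t$ and $\rho_t$, with constants depending on $\vartheta$. By \eqref{slope} and \eqref{F2}, $|G(\theta,0)|\le C_\vartheta M\rho_t$. Hence \eqref{F1} gives
\begin{equation}\label{Gb}
\|G(\theta)\|_{{\rm C}^{1+\gamma}(y-1,y+1)}\le C_\vartheta M\rho_t\jp y^\beta.
\end{equation}
Equation \eqref{slope} becomes
\[
\p_\theta G+c_\mu\Lambda G=t\,\cE-B\p_yG+c_\mu(1-\omega_t/\omega)\Lambda G,\qquad B:=\omega_t\big(V_1-V_1|_{y=0}\big),
\]
where $\cE$, $V$, and $\omega$ are evaluated at $(\theta t,x(\theta t)+h_ty)$. On $(-2K,2K)$, the functions $B$ and $1-\omega_t/\omega$ have ${\rm C}^1$-norm at most $C_{\vartheta,K}\e$, by \eqref{F2} and \eqref{Gb}. If $\e\le\e(\eta)$, then \eqref{F4} shows that the right-hand side has ${\rm C}^\gamma$-norm at most $C_{\vartheta,K}(\eta+\e)M\rho_t$ there.

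Let $\psi=\psi_0(\cdot/K)$, where $\psi_0\in{\rm C}_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. We have
\[
[\Lambda,\psi]G=\frac1\pi{\rm PV}\!\int\frac{\psi(y)-\psi(y')}{(y-y')^2}G(y')\,dy'.
\]
By \eqref{Gb}, this function and its derivative $[\Lambda,\psi']G+[\Lambda,\psi]\p_yG$ are bounded on $\R$ by $C_\vartheta M\rho_tK^{\beta-1}\log K$. We apply Duhamel's formula to $\psi G$ on $[\vartheta,1]$. The Duhamel integral for $\p_\theta+c_\mu\Lambda$ maps $L_\infty({\rm C}^\gamma)$ boundedly to ${\rm C}^{1+\gamma}$, uniformly in $\vartheta$. Thus
\begin{align*}
N_t(x(t))\le{}&\big\|\p_ye^{-c_\mu(1-\vartheta)\Lambda}(\psi G(\vartheta))\big\|_{{\rm C}^\gamma(-1,1)}\\
&+\big(C_{\vartheta,K}(\eta+\e)+C_\vartheta K^{\beta-1}\log K\big)M\rho_t.
\end{align*}

Write $G(\vartheta)=q+F_1'$, where $q$ is the mean of $G(\vartheta)$ over $(-1,1)$ and $F_1(0)=0$. The constant $q$ contributes at most $C_\vartheta M\rho_t/K$ to the first term. We use \eqref{large} at time $\vartheta t$ and at the scales $2^jh_t$, together with \eqref{ht} and \eqref{chain}. This gives
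\[
|F_1(y)|\le C(1+M\vartheta^{\alpha/2})\rho_t\jp y^{1+b}.
\]
Now $\psi F_1'=(\psi F_1)'-\psi'F_1$, and the $j$th derivative of the Poisson kernel is $O(\jp y^{-2-j})$. Hence $F_1$ contributes at most $C(1+M\vartheta^{\alpha/2})\rho_t$. Choosing $\vartheta$, $K$, $\eta$, and $\e$ in this order, we obtain \eqref{small}.

\step{Step 4: Conclusion.} Choose $K_1$ so large that \eqref{large} gives $Z_{f(t)}(x(t),h)\le(C+M/2)\rho(a,h)$ for $h\ge K_1h_t$. For $h_t\le h\le K_1h_t$ we use $Z_f(x,h)\le h\|f''\|_{L_\infty(I(x,h))}$ and apply \eqref{small} at the points of $I(x(t),h)$. By \eqref{F1} and \eqref{labels}, the result is $Z_{f(t)}(x(t),h)\le C_{K_1}(1+\eta'M)\rho(a,h)$. The same estimates hold at all earlier times. For small $\eta'$ we conclude that $M\le(C_0+M)/2$ with a fixed constant $C_0$, that is, $M\le C_0$.
\end{proof}

We next derive bounds which are uniform under smoothing of the data.

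\begin{cor}\label{Cap}
Let $f_0\in H^\infty$ satisfy $[f_0]_R\le\e\le\e_3/2$ and $E(f_0)\le E_0$. There is $T=T(\e,R,E_0)>0$ such that $T_+>T$ and, for $0<t\le T$,
\begin{gather}
[f(t)]_T\le2C_0\e,\qquad\|f(t)\|_{\dot H^s}\le C\|f_0\|_{\dot H^s},\label{A1}\\
\|f''/\omega\|_\infty+\|\nabla v\|_\infty+\|p\|_\infty\le\frac Ct\sup_{x\in\R,\ h\le t}\rho_{f_0}(x,h)\le\frac{C\e}t.\label{A2}
\end{gather}
With $L(t):=1+\|f'(t)\|_\infty$ and a constant $K$ depending on $\e$, $R$, $E_0$, and a bound for $\|f_0\|_{H^s}$,
\begin{equation}\label{A3}
L\le K\log(2+1/t),\qquad\|f''\|_2\le K(L/t)^{2-s},\qquad\|\p_tf\|_2\le Kt^{-1/2},\qquad|a_t(x)-x|\le K.
\end{equation}
If $[f_0]_\infty\le\e$, then $T$ is arbitrary, with $K$ depending on $T$, and $[f(t)]_\infty\le2C_0\e$.
\end{cor}
\begin{proof}
By scaling and Lemma \ref{Lenv}, Theorem \ref{Tenv} applies with $\rho=\rho_{f_0}$. If $[f_0]_\infty\le\e$, it applies with $\Theta=1$ after any dilation. We first argue for $t<T_+$.

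The bound \eqref{A2} follows from \eqref{F3} and the definition of $N_t$. For $h\le h_t(x)$ we have $Z_{f(t)}(x,h)\le(h/h_t(x))N_t(x)$. This gives the bounds for $[f(t)]_T$ and $[f(t)]_\infty$. It also gives, for $0<r\le\infty$,
\begin{equation}\label{tail}
\int_0^rZ_{f(t)}(x,h)^2h^{1-2s}\,dh\le C\int_{h_t(x)}^\infty\min\{1,r/h\}^{4-2s}\rho(a_t(x),h)^2h^{1-2s}\,dh.
\end{equation}
We have $\rho(a_t(x),h)^2\le Ch^{-1}\int_{I(a_t(x),h)}\rho(a,h)^2\,da$. By \eqref{labels}, for fixed $(a,h)$ the set of $x$ with $h_t(x)\le h$ and $|a_t(x)-a|<h$ has diameter at most $5h$. Therefore
\begin{equation}\label{cov}
\int_{\{h_t(x)\le h\}}\rho(a_t(x),h)^2\,dx\le C\int\rho(a,h)^2\,da.
\end{equation}
Integrating \eqref{tail} with $r=\infty$, and using \eqref{Dor} and Lemma \ref{Lenv}, we get the second estimate in \eqref{A1}. In the same way,
\[
\int|f''|^2h_t^{4-2s}\,dx\le\int N_t^2h_t^{2-2s}\,dx\le C\|\rho\|_s^2.
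\]
Since $h_t\ge t/L$, this is the bound for $\|f''\|_2$.

Summing \eqref{chain} from the scale $h_t(x)$ to a fixed scale, and using \eqref{ZE} and \eqref{energy}, we find $L\le K+C\e\log(2+L/t)$. This gives the bound for $L$. Further, $\|f'\|_2^2\le2LE_0$ and $\|f'\|_{\dot H^{1/2}}^2\le\|f'\|_2\|f''\|_2$. As $2-s<1$, Lemma \ref{LV} yields $\|V\|_2+\|\p_tf\|_2\le Kt^{-1/2}$. Together with \eqref{F2} this gives $\|V\|_\infty\le Kt^{-1/2}+K(L/t)^\beta$, which is integrable in time. This proves \eqref{A3}.

Finally, \eqref{A3} bounds $f$ in $H^2$ away from $t=0$, so $T_+>T$.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $f_{0,n}\in H^\infty$ converge to $f_0$ in $H^s(\R)$ and satisfy the hypotheses of Corollary \ref{Cap} with the same $\e$, $R$, and $E_0$. Then a subsequence of the solutions $f_n$ converges to a solution with initial value $f_0$. The convergence holds in ${\rm C}([0,T],H^s)$, and in ${\rm C}([t,T],H^{7/4})$ for each $t>0$.
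\end{lemma}
\begin{proof}
By \eqref{A1} and \eqref{A3}, the $f_n$ are bounded in ${\rm C}([0,T],H^s)\cap{\rm C}^{1/2}([0,T],L_2)$. A subsequence therefore converges locally uniformly on $[0,T]\times\R$ to some $f$.

By Lemma \ref{Lenv}, the envelopes $\rho_n$ of $f_{0,n}$ converge in the norm $\|\cdot\|_s$. We claim that the contribution to $\|Z_{f_n(t)}\|_s^2$ from outside a large compact set is small, uniformly in $n$ and $t$.
\begin{itemize}
\item The region $h\le r$ contributes at most $C\iint\min\{1,r/h\}^{4-2s}\rho_n^2h^{1-2s}$, by \eqref{tail} and \eqref{cov}.
\item The region $|x|\ge1/r$ contributes at most $C\iint_{\{|a|+h\ge1/r-K\}}\rho_n^2h^{1-2s}$, by the same argument and \eqref{A3}.
\item The region $h\ge1/r$ contributes at most $Cr^{2s-1}\|f_n(t)\|_{H^1}^2$, since $Z_f(x,h)\le h^{-1}\|f\|_{L_\infty(I(x,h))}$.
\end{itemize}
All three bounds tend to zero uniformly as $r\to0$. Hence $f_n\to f$ in ${\rm C}([0,T],\dot H^s)$, by \eqref{Dor}.

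Interpolating with the bounds in $L_2$ and $H^2$, we get $f_n(t)\to f(t)$ in $W^1_\infty$ and $f_n'(t)\to f'(t)$ in $L_2$ for each $t>0$. By Lemma \ref{LV}, $\Phi(f_n(t))\to\Phi(f(t))$ in $L_2$. Dominated convergence and \eqref{A3} now give $f_n\to f$ in ${\rm C}([0,T],L_2)$. The asserted convergence follows, and $\p_tf=\Phi(f)$ for $t>0$.
\end{proof}

\section{Linearization and proof of the well-posedness result}\label{S5}

The following stability estimate involves neither the slope nor the curvature. In return, it compares interfaces only up to a translation.

\begin{lemma}\label{Lstab}
Let $f^\lambda$ be as in {\rm(S2)}. Assume that, for all $\lambda\in[0,1]$,
\[
\|f^\lambda(0)\|_\infty\le A,\qquad\int_0^T\big(\|\nabla v^\lambda\|_\infty+\|p^\lambda\|_\infty\big)\,dt\le K.
\]
Then there is $z_*\in\R^2$ such that, for all $\zeta\in{\rm C}_c^\infty(\R^2)$,
\[
\Big|\int\big(\chi^1(T,z+z_*)-\chi^0(T,z)\big)\zeta(z)\,dz\Big|\le C(\zeta,A)\,e^{CK}\|w\|_{H^1}.
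\]
\end{lemma}
\begin{proof}
We may assume $w\ne0$. Choose $t_1>0$ so small that $\|f^\lambda(t_1)\|_\infty\le A+1$ and that $w^\lambda:=\p_\lambda f^\lambda(t_1)$ satisfies $\|w^\lambda\|_{H^1}\le2\|w\|_{H^1}$. Let $d(z_2):=(|z_2|-A-2)_+$, and let $\psi\in{\rm C}_c^\infty(\R)$ equal $1$ near $0$. Define a vector field by its Fourier transform in $z_1$:
\[
\widehat{\xi^\lambda_1}(k,z_2):=\big(i\,d'\psi'(kd),\ \psi(kd)\big)\,\widehat{w^\lambda}(k).
\]
The field $\xi_1^\lambda$ is smooth, bounded, and divergence free, and $\|\nabla\xi_1^\lambda\|_2\le C(A)\|w\|_{H^1}$. It equals $(0,w^\lambda)$ near the interfaces, so its flow in $\lambda$ carries $\G^0(t_1)$ to $\G^\lambda(t_1)$. Let $X(t,\lambda,\cdot)$ be this flow, followed by the flow of $v^\lambda$ from time $t_1$ to time $t$. Then $X$ preserves area and maps $\Omega^{0,\pm}(t_1)$ onto $\Omega^{\lambda,\pm}(t)$.

The differentiations below are justified as follows. Pull \eqref{TP} back by $(x,y)\mapsto(x,y+f^\lambda(t,x))$. By (S2) and elliptic regularity, $(\nabla v,p)$ is then a smooth function of $(t,\lambda)\in[t_1,T]\times[0,1]$ with values in $H^k$ of each half-plane, for all $k$. The pulled back velocity and its derivatives in $(t,\lambda)$ are bounded, since $v$ is a sum of layer potentials with kernels of degree $-1$ and densities in $H^\infty$. Hence $X$ is smooth on each closed phase and $\p_\lambda X$ is bounded. The linearized flow equation then shows that $\nabla\p_\lambda X$ is square integrable, both in the plane and along the interface.

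Put $\xi:=\p_\lambda X\circ X^{-1}$, $J:=(\nabla X)^{-1}$, and
\[
\bG:=(\nabla\p_tX)J=\nabla v\circ X,\qquad\bH:=(\nabla\p_\lambda X)J=\nabla\xi\circ X.
\]
Then $\operatorname{tr}\bH=0$, $\p_\lambda J=-J\bH$, and $\p_\lambda\bG=\p_t\bH-[\bG,\bH]$. Let $\Xi$ parametrize $\G^0(t_1)$, and set $Y:=X\circ\Xi$ and $P:=p\circ X$. In these coordinates $\mu$ is independent of $(t,\lambda)$, and \eqref{TP} with \eqref{force} reads
\[
\int(2\mu\sym\bG-PI):(\nabla\phi\,J)\,dz=-\sigma\int\Big(\frac{Y'}{|Y'|}-e_1\Big)\cdot(\phi\circ\Xi)'\,dx.
\]
We differentiate in $\lambda$ with $\phi$ fixed, and then take $\phi=\p_\lambda X$, which is admissible by density. The term containing $\p_\lambda P$ vanishes, and we obtain
\begin{multline*}
\frac d{dt}\int\mu|\sym\bH|^2\,dz+\sigma\int\frac{|\nu\cdot\p_\lambda Y'|^2}{|Y'|}\,dx\\
=\int\Big(2\mu\sym[\bG,\bH]:\bH+(2\mu\sym\bG-PI):\bH^2\Big)dz.
\end{multline*}
The right-hand side is at most $C(\|\nabla v\|_\infty+\|p\|_\infty)\|\nabla\xi\|_2^2$. Since $\|\nabla\xi\|_2^2=2\|D\xi\|_2^2$, Gronwall's lemma gives
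\[
\|\nabla\xi(T)\|_2\le C(A)e^{CK}\|w\|_{H^1}.
\]

At time $T$ we have $\p_\lambda\chi^\lambda+\vdiv(\chi^\lambda\xi)=0$. Define $z(\lambda)$ by $z(0)=0$ and by letting $z'(\lambda)$ be the mean of $\xi$ over $B(z(\lambda),1)$. By Poincar\'e's inequality,
\[
\Big|\frac d{d\lambda}\int\chi^\lambda(\cdot+z(\lambda))\,\zeta\Big|\le\int\big|\xi(\cdot+z(\lambda))-z'(\lambda)\big|\,|\nabla\zeta|\le C(\zeta)\|\nabla\xi\|_2.
\]
The claim follows with $z_*=z(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Let $\e_1\le\e_3/2$ be a small constant, to be fixed below, and put $\e_0:=\e_1/(2C_0)$.

\step{Existence.} Mollification increases neither $[f_0]_R$ nor $E(f_0)$. Lemma \ref{Lcomp} therefore provides a solution on $[0,T]$, and it satisfies \eqref{H1} by \eqref{A1}. We extend it by the semiflow on $H^{7/4}$.

\step{Uniqueness.} Let $f_1$ and $f_2$ be solutions with initial value $f_0$ that satisfy \eqref{H1} with the same $r$. Their energies are at most $E(f_0)$. We apply Corollary \ref{Cap} with $\e=\e_1$ from positive initial times tending to zero. This shows that \eqref{A2} and \eqref{A3} hold for $f_1$ and $f_2$ on some interval $(0,T]$.

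For small $t_0>0$ put $w:=f_2(t_0)-f_1(t_0)$. Then $\|w\|_2\le Kt_0^{1/2}$, so by interpolation
\[
\|w\|_{H^1}\le Kt_0^{(s-1)/(2s)}.
\]
By convexity, the data $g^\lambda:=f_1(t_0)+\lambda w$ satisfy $[g^\lambda]_r\le\e_1$, $E(g^\lambda)\le E(f_0)$, and $\|(g^\lambda)''\|_\infty\le\e_1t_0^{-2}$. Their solutions exist on $[0,T]$. In view of \eqref{ZE}, for small $t_0$ we have $Z_{g^\lambda}(x,h)\le\e_1(h/t_0^2)^b$ for all $h$. Hence $\rho_{g^\lambda}\le2\e_1(h/t_0^2)^b$, and \eqref{A2} gives
\[
\int_0^T\big(\|\nabla v^\lambda\|_\infty+\|p^\lambda\|_\infty\big)\,dt\le C\e_1\int_0^T\min\{1,(t/t_0^2)^b\}\frac{dt}t\le C\e_1\log(1/t_0).
\]
The bound in Lemma \ref{Lstab} is thus $O(t_0^{(s-1)/(2s)-C\e_1})$. We fix $\e_1$ so that this exponent is positive.

Fix $t\in(0,T]$, apply the lemma on $[0,t-t_0]$, and let $t_0\to0$. We obtain points $z^n$ with $\chi_2(t,\cdot+z^n)\to\chi_1(t)$ in the sense of distributions. Both graphs are asymptotic to the axis. If a subsequence of $(z^n)$ is bounded, then $f_2(t)$ is therefore a translate of $f_1(t)$. Otherwise the limit does not depend on $z_1$, so $f_1(t)=0$. The roles of $f_1$ and $f_2$ can be exchanged, so in every case $f_2(t)=f_1(t,\cdot-a(t))$ for some $a(t)\in\R$.

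By uniqueness for smooth data, $f_2(t')=f_1(t',\cdot-a(t))$ for all $t'\ge t$. If $f_0=0$, then both solutions vanish by \eqref{energy}. If not, then $f_1(t')\ne0$ for small $t'$. A nonzero function in $L_2$ has no period, so $a(t)$ equals a constant $a$ for small $t$. Letting $t\to0$ gives $f_0=f_0(\cdot-a)$, whence $a=0$ and $f_1=f_2$.

\step{Continuous dependence.} For smooth $f_{0,n}$, Lemma \ref{Lcomp} and uniqueness give convergence of the whole sequence in ${\rm C}([0,T],H^s)$, and in $H^{7/4}$ at time $T$. The general case follows by mollifying each $f_{0,n}$ and using a diagonal argument. For later times we use the continuity of the semiflow on $H^{7/4}$. This proves (i).

\step{Continuation and global existence.} The lower bound for $T_+$ is the time $T(\e_0,R,E_0)$ of Corollary \ref{Cap}. The energy does not increase. Hence, if $[f(t_n)]_r\le\e_0$ for some $r$ and a sequence $t_n\to T_+<\infty$, the solution could be continued beyond $T_+$. This proves (ii). Assertion (iii) follows from the last statement of Corollary \ref{Cap}, from \eqref{A1} and \eqref{A2}, and from Lemma \ref{Lcomp}.
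\end{proof}

\section{Breakdown}\label{S6}

For the subgraph of a function $f$ and any $0\le\zeta\in{\rm C}_c^\infty(\R^2)$ we have
\begin{equation}\label{graph}
\int\chi\,\p_2\zeta\,dz=\int\zeta(x,f(x))\,dx\ge0.
\end{equation}
We first construct a limit of graphs whose velocity tends to violate this inequality. It consists of two thin spikes, one of which tilts the other.

\begin{lemma}\label{Lspike}
There are a smooth embedded curve $\G^*$ and a function $0\le\zeta\in{\rm C}_c^\infty(\R^2)$ with the following properties. The curve agrees with the axis outside a compact set and satisfies $\tau_1\ge0$. If $\chi^*$ is the indicator function of the domain below $\G^*$ and $u^*$ is the energy solution for the force \eqref{force}, then
\[
\int\chi^*\p_2\zeta\,dz=0,\qquad\int\chi^*u^*\cdot\nabla\p_2\zeta\,dz<0.
\]
\end{lemma}
\begin{proof}
Fix $\psi\in{\rm C}_c^\infty(1/2,3/2)$ with $\psi\ge0$ and $\psi\not\equiv0$. Let $\varphi$ be the energy solution for the flat interface and the force with density $\psi'(z_2)e_1$ on the line $z_1=0$. It is continuous by the Meyers estimate. By reflection symmetry, $\varphi_2$ is constant on that line.

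There are $d\ne0$ and $H>0$ with $\varphi_2(d,H)\ne\varphi_2(d,0)$. Otherwise $\p_2\varphi_2=\p_1\varphi_1=0$ in the upper half-plane. Since $\nabla\varphi\in L_2$, the field $\varphi$ would be constant there and the force would be a gradient. This is impossible because $\psi''\not\equiv0$.

For small $\e>0$, consider the boundary of the subgraph of $2\cdot\mathbf 1_{(-\e,\e)}+H\mathbf 1_{(d-\e,d+\e)}$. Let $\G^*$ be obtained by rounding its eight corners with convex arcs of length less than $\e$. The measures $d\tau$ on $\G^*$ have total variation $4\pi$. As $\e\to0$, they converge weakly to
\[
2e_2\big(\delta_{(0,0)}-\delta_{(0,2)}+\delta_{(d,0)}-\delta_{(d,H)}\big).
\]
Let $\varphi^\pm$ be the energy solutions for the interface $\G^*$ and the density $\psi'(z_2)e_1$ on the line $z_1=\pm\e$. These forces are divergences of uniformly bounded tensors supported in a fixed compact set. The viscosities converge almost everywhere to those of the flat interface. By the Meyers estimate, $\varphi^\pm\to\varphi$ locally uniformly, modulo constants. The symmetry of \eqref{TP} gives
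\[
I^\pm:=\int u_1^*(\pm\e,z_2)\psi'(z_2)\,dz_2=\sigma\int_{\G^*}\varphi^\pm\cdot d\tau\ \longrightarrow\ 2\sigma\big(\varphi_2(d,0)-\varphi_2(d,H)\big)\ne0.
\]
Fix $\e$ so small that $I^+$ and $I^-$ are nonzero and have the same sign.

Let $\zeta^\pm:=\zeta_0(z_1\mp\e)\psi(z_2)$, where $0\le\zeta_0\in{\rm C}_c^\infty(-\e,\e)$ and $\zeta_0(0)=1$. On the support of $\zeta^\pm$ the curve is vertical, with $\nu=\pm e_1$. By Gauss' theorem, $\int\chi^*\p_2\zeta^\pm=0$ and $\int\chi^*u^*\cdot\nabla\p_2\zeta^\pm=\pm I^\pm$. One of the latter two numbers is negative.
\end{proof}

We perturb the first component of a parametrization of $\G^*$ by a small multiple of a compactly supported function that is strictly increasing along the spikes. This yields $g_n\in{\rm C}_c^\infty(\R)$, supported in a fixed interval, whose graphs converge to $\G^*$ as ${\rm C}^1$-curves. For Theorem \ref{MT2} (ii) we also allow a distant background profile.

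\begin{prop}\label{Pbreak}
Let $g\in{\rm C}_c^\infty(2,\infty)$, and let $\lambda_n>0$ tend to zero. There are $r_n>0$ such that $T_+(f_{0,n})\to0$ for every sequence $f_{0,n}\in H^\infty$ with
\[
\|f_{0,n}-g_n-\lambda_n^{-1}g(\lambda_n\cdot)\|_{H^1}<r_n.
\]
\end{prop}
\begin{proof}
\step{Step 1: A relative energy.} Choose smooth vector fields $\bn^*$ and $\bn^g$, of length at most $1$, which extend the normals of $\G^*$ and of the graph of $g$. We require that $\bn^*-e_2$ and $\bn^g-e_2$ have compact support, the latter in $\{z_1>1\}$.

Consider the $n$th solution for $t<\min\{1,T_+\}$. Define $y_1(t),y_2(t)\in\R^2$ by $y_i(0)=0$, letting $\dot y_1$ be the mean of $v$ over $B(y_1,1)$ and $\dot y_2$ its mean over $B(y_2,1/\lambda_n)$. As long as $|y_1-y_2|\le1/\lambda_n$, Poincar\'e's inequality on dyadic balls gives
\[
|\dot y_1-\dot y_2|\le C\log(1/\lambda_n)\|\nabla v\|_2.
\]
For small $r_n$ we have $E(f_{0,n})\le C/\lambda_n$, where constants may now depend on $g$ and $\G^*$. By \eqref{energy}, $|y_1-y_2|=o(1/\lambda_n)$. For large $n$, the field
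\[
\bn(t,z):=\bn^*(z-y_1)+\bn^g(\lambda_n(z-y_2))-e_2
\]
therefore has length at most $1$. Consequently,
\[
\cR(t):=\int_{\G(t)}(1-\nu\cdot\bn)\,d\mathcal H^1=E(f(t))-\int\chi\vdiv\bn\,dz\ge\frac12\int_{\G(t)}|\nu-\bn|^2\,d\mathcal H^1.
\]
The quantities $\cR(0)$ and $\int\chi(0)\p_2\zeta$ depend continuously on the datum in $H^1$. If the $r_n$ are small enough, both tend to zero, and $\chi(0)\to\chi^*$ in $L_{1,\rm loc}$.

We have $\p_t\chi+\vdiv(\chi v)=0$. The time derivative of $\int\chi\vdiv\bn$ is thus the sum of two terms, which involve $v-\dot y_1$ and $v-\dot y_2$ respectively. By Poincar\'e's inequality and scaling, each is at most $C\|\nabla v\|_2$. With \eqref{energy} we obtain
\begin{equation}\label{rel}
\cR(t)+C^{-1}\int_0^t\|\nabla v\|_2^2\,dt'\le\cR(0)+Ct.
\end{equation}

\step{Step 2: Passage to the limit.} Suppose that $T_+(f_{0,n})$ stays away from zero along a subsequence. Choose $t_n\to0$ so slowly that $\cR(0)+\int\chi(0)\p_2\zeta=o(t_n)$. For $\theta\in[0,1]$ put
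\[
\chi_n(\theta,z):=\chi(\theta t_n,z+y_1),\qquad u_n(\theta,z):=v(\theta t_n,z+y_1)-\dot y_1,
\]
with $y_1$ and $\dot y_1$ evaluated at $\theta t_n$. By \eqref{rel}, $\nabla u_n$ is bounded in $L_2((0,1)\times\R^2)$. As $u_n$ has mean zero on the unit ball, a subsequence converges weakly in $L_2((0,1),H^1_{\rm loc})$ to some $u$. Moreover,
\begin{equation}\label{transp}
\p_\theta\chi_n+t_n\vdiv(\chi_nu_n)=0.
\end{equation}
Hence $\chi_n(\theta)\to\chi^*$ in the sense of distributions, uniformly in $\theta$. These are indicator functions, so the convergence holds in $L_{1,\rm loc}$.

Let $\G_n(\theta)$ be the translated interfaces, and let $\varphi$ be a divergence free test field. By \eqref{force},
\[
\int2\mu_nDu_n:D\varphi\,dz=\sigma\int_{\G_n}\nu\cdot(\nabla\varphi\,\nu)\,d\mathcal H^1.
\]
Since $1=(1-\nu\cdot\bn)+\nu\cdot\bn$, Gauss' theorem and \eqref{rel} bound the length of $\G_n$ in compact sets. The right-hand side therefore equals
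\[
\sigma\int\chi_n\vdiv(\nabla\varphi\,\bn^*)\,dz+O(\cR^{1/2}),
\]
which converges to $\sigma\int_{\G^*}\nu\cdot(\nabla\varphi\,\nu)\,d\mathcal H^1$. It follows that $u(\theta)-u^*$ is constant in $z$ for almost every $\theta$. This constant does not affect $\int\chi^*u\cdot\nabla\p_2\zeta$, because $\G^*$ is a vertical line on the support of $\zeta$. From \eqref{graph} and \eqref{transp} we conclude that
\[
0\le\frac1{t_n}\int\chi_n(1)\,\p_2\zeta\,dz=o(1)+\int_0^1\!\!\int\chi_nu_n\cdot\nabla\p_2\zeta\,dz\,d\theta\ \longrightarrow\ \int\chi^*u^*\cdot\nabla\p_2\zeta\,dz<0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Taking $g=0$ in Proposition \ref{Pbreak} gives $T_+(g_n)\to0$, which proves (i).

For (ii), let $\mathcal S_j$ be the set of $f_0\in H^s(\R)$ which admit a solution in $H^s$ on $[0,1/j)$. We show that $\mathcal S_j$ is nowhere dense. Let $g\in{\rm C}_c^\infty(\R)$; after a translation, its support lies in $(2,\infty)$. Since $s<3/2$, we can choose $\lambda_n\to0$ so fast that $\lambda_ng_n(\cdot/\lambda_n)\to0$ in $H^s(\R)$.

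By Proposition \ref{Pbreak} and scaling, for large $n$ the function $g+\lambda_ng_n(\cdot/\lambda_n)$ has an open $H^1$-neighborhood $\mathcal U_n$ in which all data from $H^\infty$ have lifespan less than $1/(2j)$. Suppose that $f_0\in\mathcal S_j\cap\mathcal U_n$. Then $f(t)\in H^\infty\cap\mathcal U_n$ for small $t>0$, while $T_+(f(t))\ge1/j-t$. This is impossible. Thus every neighborhood of $g$ in $H^s(\R)$ contains a nonempty open set disjoint from $\mathcal S_j$. Since ${\rm C}_c^\infty(\R)$ is dense, $\bigcup_j\mathcal S_j$ is meagre.
\end{proof}

\end{document}
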